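\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Fedder type criteria and undecidability]{Fedder type criteria and undecidability for quasi-$F$-splitting}
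\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami, Takamatsu and Yoshikawa computed the quasi-$F$-split height of a complete intersection by a terminating recursion on ideals. We extend their criterion to all quotients of $F$-finite regular local rings, with a stopping rule in the $\Q$-Gorenstein case. We then prove that no stopping rule exists in general. For every prime $p$, quasi-$F$-splitting is undecidable, already for the prime ideals of one fixed polynomial ring over $\F_p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Frobenius splitting \cite{MR85} has strong geometric consequences, and it is easy to test. By Fedder's criterion \cite{Fed83}, a quotient $R/I$ of an $F$-finite regular local ring $(R,\m)$ is $F$-split if and only if $(I^{[p]}:I)\nsubseteq\m^{[p]}$. No hypothesis on $I$ is needed.

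Yobuko \cite{Yob19} weakened $F$-splitting by means of Witt vectors. An $\F_p$-algebra $A$ is \emph{$n$-quasi-$F$-split} if the restriction map $W_n(A)\to A$ factors $W_n(A)$-linearly through $F\colon W_n(A)\to F_*W_n(A)$. The least such $n$ is the \emph{height} $\sht(A)$, and $A$ is \emph{quasi-$F$-split} if $\sht(A)<\infty$.

For a complete intersection $R/I$, the main theorem of Kawakami, Takamatsu and Yoshikawa \cite[Theorems A and 4.11]{KTY22} reads off the height from an increasing sequence of ideals $I_n$, defined using only $W_2(R)$. This sequence is constant from its first repetition on, so it also detects infinite height \cite[Corollary B]{KTY22}. One would like a test of this kind for every ideal, as in Fedder's theorem. We show that the formula for the height extends to every ideal, but that a terminating test cannot exist.

\subsection{Main results}

Let $(R,\m)$ be an $F$-finite regular local ring of characteristic $p$. We use the generator $u$ of $\Hom_R(F_*R,R)$ and the map $\Delta_1\colon R\to R/F(R)$ attached to a $p$-basis in \cite[Sections 3 and 4]{KTY22}. For example, let $R$ be the local ring of $\F_p[x_1,\ldots,x_d]$ at the origin. Then $u$ is dual to $F_*(x_1\cdots x_d)^{p-1}$ in the monomial basis. For a polynomial $f$ with terms $M_i$, we have $[f]-\sum[M_i]=V[\Delta_1(f)]$ in $W_2(R)$.

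\begin{theo}[Fedder type criterion for arbitrary ideals]\label{thm:A}
Let $I=(f_1,\ldots,f_m)\subseteq\m$ be any ideal. For $n\ge0$ and $s\ge1$, define ideals $I_{n,s}$ as follows. Put $I_{0,s}:=I^{[p^s]}$, and let $I_{n+1,s}$ consist of those $g\in R$ for which there is $h\in I_{n,s+1}$ with
\[
u(F_*h)=0\quad\text{and}\quad f_jg+u(F_*(\Delta_1(f_j)h))\in I^{[p^s]}\ \text{ for all } j.
\]
Then $I_{n,s}\subseteq I_{n+1,s}$, and
\[
\sht(R/I)=\inf\{n\mid I_{n,1}\nsubseteq\m^{[p]}\}.
\]
\end{theo}

\noindent
Here $I_{1,1}=(I^{[p]}:I)$ is Fedder's ideal. For a regular sequence, $I_{n,1}$ is the ideal $I_n$ of \cite{KTY22} (Remark \ref{rmk:ci}). In the $\Q$-Gorenstein case, finitely many values of $s$ tell us when to stop.

\begin{coro}\label{cor:B}
Suppose that $R/I$ is Gorenstein and put $r=1$, or that $R/I$ is normal and $rK_{R/I}$ is Cartier for some $r\geq1$, possibly divisible by $p$. Then there is an $n$ such that $I_{n,s}=I_{n+1,s}$ for $1\le s\le r$. For any such $n$, the ring $R/I$ is quasi-$F$-split if and only if $I_{n,1}\nsubseteq\m^{[p]}$.
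\end{coro}

Our main theorem says that, in general, quasi-$F$-splitting is as hard as the halting problem.

\begin{theo}\label{thm:C}
Let $p$ be a prime and $H\subseteq\N$ a recursively enumerable set. There exist $d\geq2$ and an ideal $I\subseteq\m=(x_1,\ldots,x_d)$ of $S=\F_p[x_1,\ldots,x_d]$ such that, for every $N\in\N$,
\[
S_\m/(I,\ x_1-x_2^{p^N})\ \text{ is quasi-$F$-split}\quad\Longleftrightarrow\quad N\in H.
\]
\end{theo}

\noindent
Conversely, for any $I$ the set of such $N$ is recursively enumerable by Theorem \ref{thm:A}. So Theorem \ref{thm:C} describes exactly which sets occur.

\begin{coro}[Undecidability]\label{cor:D}
For every prime $p$ there is a polynomial ring $S$ over $\F_p$, with homogeneous maximal ideal $\m$, such that the following hold.
\begin{itemize}
\item[\textup{(1)}] No algorithm decides, from generators of a prime ideal $I\subseteq\m$, whether $(S/I)_\m$ is quasi-$F$-split.
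\item[\textup{(2)}] The finite values of $\sht((S/I)_\m)$, for such $I$, are not bounded by any computable function of the largest degree of a generator.
\end{itemize}
\end{coro}

The rings we construct are not normal. We do not know whether quasi-$F$-splitting is decidable for normal rings that are not $\Q$-Gorenstein.

\subsection{Strategy of the proof of Theorem \ref{thm:C}}
\mbox{}

\textbf{Step 1.} To a finite diagram of projective schemes we attach a multigraded ring. Its quasi-$F$-splittings give compatible systems of maps on the diagram, and conversely (Section \ref{sec:rings}). This lets us impose linear equations on the coefficients of a splitting of a polynomial ring.

\textbf{Step 2.} The base $p$ digits of the exponents of a monomial can be read as a row of tiles. We write down linear equations whose nonzero solutions come from periodic runs of a Turing machine with a clock. They have a nonzero solution exactly when the machine halts (Section \ref{sec:machine}).

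\textbf{Step 3.} We add two variables $z$ and $t$, and require a splitting to be the standard one in each of the coordinates $t$ and $z+t-1$. This forces a nonzero coefficient involving $z$, which in turn gives a solution of the equations of Step 2. Conversely, the $(n-1)$-st Witt coordinate of $[z+t]-[z]-[t]$ contains $z^wt^{p^{n-1}-w}$ for every $w<p^{n-1}$ prime to $p$. This allows a solution of any size to be used, once $n$ is large (Section \ref{sec:proof}).

\subsection{Related work}
\begin{itemize}
\item A criterion for arbitrary ideals, in terms of higher operations $\Delta_r$ and $n$ coupled unknowns, is \cite[Theorem 4.8]{KTY22}. It is turned into a recursion there for regular sequences. Theorem \ref{thm:A} is a short deduction from that criterion and the delta formula of the same paper.
\item Applications of the complete intersection criterion are given in \cite{KTY25}, and it is implemented in \cite{FGM26}. Yoshikawa proved versions in mixed characteristic \cite{Yos25a}, and for quasi-$F^e$-splitting and quasi-$F$-regularity of hypersurfaces \cite{Yos25b}. See \cite{KTY26} for a survey.
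\item For other undecidable problems in algebra and geometry, see \cite{Poo12} and \cite{BHK26}. Simulating machines by tiles goes back to Wang and Berger \cite{Ber66}. Encoding computations in digits and testing them by binomial coefficients is an idea of Jones and Matijasevi\v c \cite{JM84}.
\item Our description of the Witt vectors of a polynomial ring is taken from \cite{Ill79} (see also \cite[Section 2]{FGM26}). Lemma \ref{lem:regular}(1) and the conductor argument in Lemma \ref{lem:pinch} adapt known facts on Frobenius splittings (\cite{Pay09}, \cite[Section 1.2]{BK05}).
\end{itemize}

\subsection{Notation and terminology}
We fix a prime $p$ and put $k:=\F_p$ and $\N:=\Z_{\ge0}$. When Witt vectors of length $n$ are in use, $q:=p^n$. We write $[a]$ for the Teichm\"uller lift and $V$ for the Verschiebung. Varieties are geometrically integral over $k$, and $X_B:=X\times\Spec B$. For $m\in\Z^r$ we put $|m|:=\sum m_i$.

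\section{Preliminaries}

\subsection{Operators}

\begin{defn}
Fix $n\geq1$. An \emph{operator} on a $k$-algebra $A$ is an additive map $\psi\colon W_n(A)\to A$ with $\psi([a^p]\alpha)=a\psi(\alpha)$ for all $a\in A$ and $\alpha\in W_n(A)$. It is a \emph{splitting} if $\psi(1)=1$. Operators $\psi$ on $A$ and $\psi'$ on $A'$ are \emph{compatible} along $\varphi\colon A\to A'$ if $\psi'\circ W_n(\varphi)=\varphi\circ\psi$. We use the same words for schemes.
\end{defn}

An operator is the same as an $A$-linear map from $Q_{A,n}=F_*(W_n(A)/p)$ to $A$. Thus $A$ is $n$-quasi-$F$-split if and only if it has a splitting \cite[Proposition 2.8]{KTY22}. Operators extend uniquely to localizations, by $\psi(\alpha/[a^p])=\psi(\alpha)/a$.

If $A$ is finitely generated over $k$, then $Q_{A,n}$ is a finite $A$-module. Hence, for a maximal ideal $\n$, the ring $A_\n$ is $n$-quasi-$F$-split if and only if $A$ has an operator with $\psi(1)\notin\n$. An operator on the function field of a normal variety comes from the variety if it preserves the local ring of every prime divisor.

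\subsection{Polynomial rings}

Let $P$ be $k[x_1,\ldots,x_r]$ or $k[x_1^{\pm1},\ldots,x_r^{\pm1}]$. The last ghost component defines a ring homomorphism
\[
W_n(P)\to(\Z/q)[x_1^{\pm1},\ldots,x_r^{\pm1}],\qquad V^s[a]\mapsto p^s\tilde a^{\,p^{n-1-s}},
\]
where $\tilde a$ is any lift of $a$. It is injective, as the first nonzero Witt coordinate shows, and it commutes with substitutions by integer polynomials. We regard it as an inclusion.

For $m\in\Z^r$, let $s(m)$ be the least $s\geq 0$ with $m\in p^{n-1-s}\Z^r$, and put
\[
E_m:=V^{s(m)}\bigl[x^{m/p^{n-1-s(m)}}\bigr]=p^{s(m)}x^m.
\]
The elements $V^s[x^m]$ generate $W_n(P)$ additively, by induction along the $V$-filtration. Each of them is an integer multiple of $E_{p^{n-1-s}m}$. Therefore
\[
W_n(P)=\bigoplus_{x^m\in P}\Z E_m.
\]
Since $[x^{pl}]E_m=E_{m+ql}$, the $P$-module $Q_{P,n}$ is free on the $E_m$ with $m\in[0,q)^r$. It follows that the operators on the Laurent polynomial ring are exactly the maps
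\[
\psi_a(E_m)=\sum_{l\in\Z^r}a(m-ql)\,x^l,
\]
where $a\colon\Z^r\to k$ has finite support. We call $a$ the \emph{coefficient function}. Note that $a(m)$ is the coefficient of $1$ in $\psi_a(E_m)$. The \emph{standard splitting} is the one for which $a$ is the indicator function of $0$.

Let $Y$ be the blow-up of $\PP^2\supset\Spec k[x_1,x_2]$ at the three base points of the pencils $x_1$, $x_2$ and $x_1+x_2$. These three functions define morphisms $Y\to\PP^1$.

\begin{lem}\label{lem:regular}
Let $a\colon\Z^r\to k$ have finite support.
\begin{itemize}
\item[\textup{(1)}] Let $\nu\in\Z^r$ be primitive. If $\langle m,\nu\rangle<q$ for all $m\in\supp a$, then $\psi_a$ preserves the local ring of the toric divisor with ray $\nu$.
\item[\textup{(2)}] If $\supp a\subseteq[0,q)^r$, then $\psi_a$ is an operator on $(\PP^1)^r$ and, when $r\geq2$, on $Y\times(\PP^1)^{r-2}$.
\end{itemize}
\end{lem}

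\begin{proof}
Suppose that $\langle m,\nu\rangle\ge0$ and that $x^l$ occurs in $\psi_a(E_m)$. Then $q\langle l,\nu\rangle>\langle m,\nu\rangle-q\geq -q$, so $\langle l,\nu\rangle\ge0$. Thus $\psi_a$ preserves $k[x^m\mid\langle m,\nu\rangle\ge0]$, and (1) follows by localization.

For (2), part (1) applies to the rays $\pm(0,\ldots,1,\ldots,0)$ and $(-1,-1,0,\ldots,0)$. This covers every prime divisor outside the torus except the one over the base point of $x_1+x_2$. That divisor is toric, with ray $(0,-1,0,\ldots,0)$, in the coordinates $x'=(x_1+x_2,x_2,\ldots,x_r)$.

Let $E'_m$, $m\in[0,q)^r$, be the basis attached to $x'$. By (1), it suffices to show that $ql_2-m_2<q$ whenever $x'^{\,l}$ occurs in $\psi_a(E'_m)$. The element $E'_m$ is a combination of elements $E_{m'}$ with $m'_1+m'_2=m_1+m_2$. Since $\supp a\subseteq\N^r$, the polynomial $\psi_a(E'_m)$ has degree at most $(m_1+m_2)/q$ in $x_1,x_2$. Hence $l_2\le1$, and $l_2=0$ if $m_2=0$. This gives the required inequality.
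\end{proof}

\subsection{Graded rings}

Let $A$ be a finitely generated $\Z^c$-graded $k$-algebra. Then $W_n(A)$ is $\Z^c$-graded. Its part of degree $\delta$ is generated by the elements $V^s[a]$ with $a$ homogeneous and $p^{n-1-s}\deg a=\delta$. For a polynomial ring on homogeneous variables, this follows from the description above. It passes to the quotient by a homogeneous ideal $J$, because $W_n(J)$ is generated by the $V^s[a]$ with $a\in J$ homogeneous.

We call an operator \emph{homogeneous} if it maps degree $\delta$ to degree $\delta/q$, where nonintegral degrees are zero. This property persists after inverting a homogeneous element.

\begin{lem}\label{lem:graded}
Let $A$ be a finitely generated $k$-algebra with an operator $\psi$.
\begin{itemize}
\item[\textup{(1)}] If $A$ is $\Z^c$-graded, then it has a homogeneous operator whose value at $1$ is the degree zero part of $\psi(1)$.
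\item[\textup{(2)}] The operator $\psi$ has a unique extension to $A[T_1^{\pm1},\ldots,T_c^{\pm1}]$ which is homogeneous for the degree in $T$. Extensions of compatible operators are compatible.
\end{itemize}
\end{lem}

\begin{proof}
For (1), send an element $\alpha$ of degree $\delta$ to the part of $\psi(\alpha)$ of degree $\delta/q$. For (2), the Witt vectors of degree $ql$ form the group $[T^{pl}]W_n(A)$. We must send $[T^{pl}]\alpha$ to $T^l\psi(\alpha)$ and all other degrees to zero, and this rule defines an operator.
\end{proof}

\section{Fedder type criteria for arbitrary ideals}

In this section we omit $F_*$, so that $u(a^pb)=au(b)$. We fix representatives of the $\Delta_1(f_j)$ in $R$. The choice does not matter, since they are only paired with elements of $\ker u$.

We use two results of \cite{KTY22} about the maps $\Delta_r\colon R\to R/F(R)$ defined there. We put $\Delta_0(f):=f$.
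\begin{itemize}
\item \cite[Lemma 4.6 and Theorem 4.8]{KTY22}: $R/I$ is $n$-quasi-$F$-split if and only if there are $g_1\notin\m^{[p]}$ and $g_2,\ldots,g_n\in\ker u$ such that
\[
G_{s,j}:=\sum_{r=0}^{n-s}u^r(g_{s+r}\Delta_r(f_j))\in I^{[p^s]}\qquad(1\le s\le n,\ 1\le j\le m).
\]
\item \cite[Theorem D]{KTY22}: $\Delta_r(f)=f^{p^r-p}\Delta_1(f)$ in $R/F(R)$ for $r\ge1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The conditions on $(g,h)$ are additive and stable under $(g,h)\mapsto(ag,a^ph)$, so each $I_{n,s}$ is an ideal. We have $I_{1,s}=(I^{[p^s]}:I)\supseteq I_{0,s}$, and the other inclusions follow by induction.

Take $g_1\in R$ and $g_2,\ldots,g_n\in\ker u$. Put $g_{n+1}:=0$ and
\[
T_{s,j}:=f_jg_s+u(\Delta_1(f_j)g_{s+1}).
\]
For $1\le i\le n-s$ we have $u^i(f_j^{p^i}g_{s+i})=f_ju^i(g_{s+i})=0$. The delta formula therefore gives
\[
u^i(f_j^{p^i-1}T_{s+i,j})=u^{i+1}(f_j^{p^{i+1}-p}\Delta_1(f_j)g_{s+i+1})=u^{i+1}(g_{s+i+1}\Delta_{i+1}(f_j)).
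\]
Summing over $i$, we obtain
\[
G_{s,j}=T_{s,j}+\sum_{i=1}^{n-s}u^i(f_j^{p^i-1}T_{s+i,j}).
\]
Now $u^i(I^{[p^{s+i}]})\subseteq I^{[p^s]}$. By descending induction on $s$, the conditions $G_{s,j}\in I^{[p^s]}$ for all $s,j$ are equivalent to the conditions $T_{s,j}\in I^{[p^s]}$ for all $s,j$. By definition, $g_1$ extends to a sequence satisfying the latter conditions if and only if $g_1\in I_{n,1}$.
\end{proof}

\begin{rmk}\label{rmk:ci}
The proof shows that $I_{n,1}$ is the set of first entries $g_1$ of the sequences with $G_{s,j}\in I^{[p^s]}$ for all $s,j$. For a regular sequence, \cite[Lemma 4.9]{KTY22} identifies this set with the ideal $I_n$ of \cite[Theorem 4.11]{KTY22}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Put $A:=R/I$ and $C_s:=(I^{[p^s]}:I)/I^{[p^s]}$ for $s\geq0$. We show that the chain $\{I_{n,s}/I^{[p^s]}\}_n$ depends only on the isomorphism class of $C_{s-1}$.

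First, $I_{n,s}\subseteq(I^{[p^s]}:I^{[p]})$ by induction on $n$. Indeed, for $g$ and $h$ as in Theorem \ref{thm:A},
\[
f_j^2g\equiv-u(\Delta_1(f_j)f_j^ph)\equiv0\pmod{I^{[p^s]}}.
\]

For an $R$-module $M$, let $F^*M$ be its Frobenius pullback and let $M^\flat\subseteq F^*M$ be the submodule killed by $I$. Define $u\colon F^*M\to M$ by $a\otimes y\mapsto u(a)y$. Put $J_0(M):=0$. Let $J_{n+1}(M)$ consist of those $g\in F^*M$ for which some $h\in J_n(M^\flat)$ satisfies $u(h)=0$ and $f_jg+u(\Delta_1(f_j)h)=0$ for all $j$.

By flatness of Frobenius,
\[
F^*C_{s-1}=(I^{[p^s]}:I^{[p]})/I^{[p^s]}\quad\text{and}\quad C_{s-1}^\flat=C_s.
\]
In Theorem \ref{thm:A} we may weaken $u(h)=0$ to $u(h)\in I^{[p^s]}$, since we can replace $h$ by $h-u(h)^pv$, where $u(v)=1$. Hence $I_{n,s}/I^{[p^s]}=J_n(C_{s-1})$, as claimed.

By \cite[Lemma 1.6]{Fed83}, we have $F^s_*C_s\cong\Hom_A(F^s_*A,A)$. Duality gives $C_s\cong A$ in the Gorenstein case, and $C_s\cong A((1-p^s)K_A)$ in the normal case. So every $C_s$ is isomorphic to one of $C_0,\ldots,C_{r-1}$.

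An $n$ as in the statement exists because $R$ is Noetherian. For this $n$ we get $I_{n,s}=I_{n+1,s}$ for all $s\geq1$. The recursion then gives $I_{n',s}=I_{n,s}$ for all $n'\ge n$, and Theorem \ref{thm:A} applies.
\end{proof}

\section{Construction of rings from diagrams}\label{sec:rings}

\begin{conv}\label{conv:diagram}
Let $B$ be a finitely generated $k$-algebra. A \emph{diagram over $B$} consists of a finite directed graph, a projective variety $X_v$ with a very ample line bundle $L_v$ for each vertex $v$, and a $B$-morphism $f\colon X_{v,B}\to X_{v',B}$ for each edge $v\to v'$.

We assume that there are no loops and that any two vertices are joined by at most one edge. This can be arranged by subdividing each edge into three and using identity morphisms. Doing so does not change the compatible systems of operators.
\end{conv}

Let $\epsilon_v$ be the basis of the free abelian group on the vertices. The \emph{ring of the diagram} is the multigraded $B$-algebra $A$ with $A_0=B$ and
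\[
A_{i\epsilon_v}=H^0(X_{v,B},L_v^i),\qquad
A_{i\epsilon_v+j\epsilon_{v'}}=H^0(X_{v,B},L_v^i\otimes f^*L_{v'}^j)
\]
for $i,j>0$, vertices $v$, and edges $v\to v'$. All other graded pieces are zero. Sections are multiplied after pullback, and a product is zero if its degree is not one of those listed. We write $A_+$ for the sum of the pieces of nonzero degree.

Let $\cR_v$ and $\cR_{vv'}$ be the section rings given by the two formulas above with $i,j\geq0$. Then $A$ is a subring of $\prod\cR_v\times\prod\cR_{vv'}$. Since the line bundles are globally generated, $\cR_v$ is finitely generated and $\cR_{vv'}$ is finite over $\cR_v\otimes_B\cR_{v'}$. The ideal of $\cR_{vv'}$ where $i,j>0$ is then also finite over this ring. Hence $A$ is finitely generated.

\begin{prop}\label{prop:diagram}
Let $A$ be the ring of a diagram over $B$, and fix $n\geq1$.
\begin{itemize}
\item[\textup{(1)}] Suppose that $B$ and the $X_{v,B}$ have splittings which are compatible along the edges and the structure morphisms. Then $A$ is $n$-quasi-$F$-split.
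\item[\textup{(2)}] Suppose that $A_\n$ is $n$-quasi-$F$-split for a maximal ideal $\n\supseteq A_+$. Then there are $0\ne c\in B$ and operators $\psi_v$ on $X_{v,B}$, compatible along the edges, with $\psi_v(1)=c$ for all $v$.
\end{itemize}
\end{prop}

\begin{proof}
For (1), trivialize the line bundles locally and apply Lemma \ref{lem:graded}(2). By uniqueness, the local extensions glue. Taking global sections, we obtain homogeneous splittings on all $\cR_v$ and $\cR_{vv'}$. They are compatible along $\cR_v\to\cR_{vv'}$ and $\cR_{v'}\to\cR_{vv'}$.

It suffices to show that their product maps $V^s[a]$ into $A$ for every homogeneous $a\in A$. If $\deg a=0$, this follows from compatibility with $B$. If $\deg a=i\epsilon_v$, then the nonzero components of $a$ are one element of $\cR_v$ and its images in the rings of the adjacent edges. The compatibilities just noted then apply. If $\deg a=i\epsilon_v+j\epsilon_{v'}$ with $i,j>0$, then $a$ has only one component. The image of $V^s[a]$ is zero or again has both degrees positive, so it lies in $A$.

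For (2), take an operator on $A$ whose value at $1$ is not in $\n$. By Lemma \ref{lem:graded}(1), there is a homogeneous operator $\psi$ with $c:=\psi(1)\in B\setminus\{0\}$.

For $\sigma\in A_{\epsilon_v}$, the ring $A[1/\sigma]_0$ is the coordinate ring of $\{\sigma\ne0\}\subseteq X_{v,B}$, and $\psi$ preserves it. These operators glue to an operator $\psi_v$. For an edge $v\to v'$ and $\sigma'\in A_{\epsilon_{v'}}$, the ring $A[1/\sigma\sigma']_0$ is the coordinate ring of $\{\sigma\neq0\}\cap f^{-1}\{\sigma'\ne0\}$. The maps to it from $A[1/\sigma]_0$ and $A[1/\sigma']_0$ are restriction and $f^*$, respectively. Both commute with $\psi$, which proves compatibility.
\end{proof}

The next lemma replaces an arbitrary ring by a domain of the same height.

\begin{lem}\label{lem:pinch}
Let $I=(f_1,\ldots,f_m)\subseteq\m=(x_1,\ldots,x_d)$ be an ideal of $S=k[x_1,\ldots,x_d]$. Put
\[
D:=k[x_1,\ldots,x_d,\ t^2-t,\ t^3-t^2,\ tf_1,\ldots,tf_m]\subseteq S[t],
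\]
and let $\n\subseteq D$ be the ideal generated by the listed elements. Then $\sht(D_\n)=\sht((S/I)_\m)$.
\end{lem}

\begin{proof}
Put $J:=(I,t^2-t)S[t]$. Then $D=S+J$ is the preimage of the diagonal in $S[t]/J=S/I\times S/I$, and $\n$ is the preimage of $\m$ under $D\to D/J=S/I$.

Let $\psi$ be an operator on $S/I$. Since $Q_{S[t],n}$ is free, $\psi\times\psi$ lifts to an operator on $S[t]$. This lift preserves $D$, and it induces $\psi$ on $D/J$.

Conversely, let $\psi$ be an operator on $D$, extended to the common fraction field of $D$ and $S[t]$. For $\alpha\in W_n(J)$, both $\psi(\alpha)$ and $t\psi(\alpha)=\psi([t^p]\alpha)$ lie in $D$. This forces $\psi(\alpha)\in J$, so $\psi$ descends to $S/I$. Comparing values at $1$ in both directions proves the lemma.
\end{proof}

\section{Linear equations attached to a Turing machine}\label{sec:machine}

Fix a recursively enumerable set $H\subseteq\N$. Choose a deterministic Turing machine with a one-sided tape which halts on the input $1^N$ if and only if $N\in H$.

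\subsection{Periodic snapshots}

A \emph{snapshot} is a finite word, indexed from $0$, over a finite alphabet $\Gamma$ whose letters record the following data:
\begin{itemize}
\item a tape symbol at each position, and a flag at position $0$ only;
\item the head with its state, an input marker, and a clock, each at exactly one position.
\end{itemize}

The \emph{successor} of a snapshot has the same length and the same input marker. Suppose first that the state is halting and that the position of the clock is divisible by $p$. Then we \emph{reset}: the clock returns to $0$, and the machine returns to its initial configuration on $1^N$, where $N$ is the position of the marker. In all other cases the clock advances by one, and the machine makes one move unless it has halted. The successor is undefined if the clock or the head would leave the word.

The pairs consisting of a snapshot and its successor form a regular language over $\Gamma\times\Gamma$. Indeed, a finite automaton can count markers, find the position of the clock modulo $p$, check an ordinary move on windows of three letters, and check a reset by remembering whether it has passed the input marker.

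\begin{lem}\label{lem:periodic}
There is a periodic snapshot with input marker at $N$ if and only if $N\in H$. In that case there is one whose exact period is congruent to $1$ modulo $p$.
\end{lem}

\begin{proof}
A periodic orbit contains a reset, since otherwise the clock advances forever. From one reset to the next, the machine runs on $1^N$ and reaches a halting state. Thus $N\in H$.

Conversely, let $N\in H$, and start from the initial configuration in a sufficiently long word. The clock runs through $0,1,\ldots,T$ for some $T$ divisible by $p$, and then there is a reset. The exact period is $T+1$.
\end{proof}

\subsection{Tiles and equations}

Fix a complete deterministic automaton for the language above, and a symbol $\circ$ which is not one of its states. A \emph{tile} is a quadruple $\tau=(c,\gamma_0,\gamma_1,c')$ of the following kind.
\begin{itemize}
\item The letters $\gamma_0,\gamma_1$ lie in $\Gamma$, and the \emph{left colour} $c$ is a state or $\circ$.
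\item Let $c''$ be the state reached from $c$ by reading $(\gamma_0,\gamma_1)$, where $\circ$ is treated as the initial state. The \emph{right colour} $c'$ is $c''$. If $c''$ is accepting, $c'=\circ$ is also allowed.
\end{itemize}
Let $\Sigma$ be the set of tiles. The maps $\pi_i\colon\Sigma\to\Gamma$, $\tau\mapsto\gamma_i$, are surjective.

A \emph{row} is a nonempty sequence of tiles whose two outer colours are $\circ$, and in which adjacent colours are equal states. By determinism, rows correspond bijectively to the snapshots that have a successor. Applying $\pi_0$ to a row gives the snapshot, and applying $\pi_1$ gives its successor.

Define linear forms on $\Z^\Sigma$ by
\[
h_c(m):=\sum_{\mathrm{left}(\tau)=c}m_\tau-p\sum_{\mathrm{right}(\tau)=c}m_\tau\qquad\text{for each state }c,
\]
\[
h'(m):=\sum_{\mathrm{left}(\tau)=\circ}m_\tau,\qquad
h''(m):=\sum_{\pi_0(\tau)\text{ has the input marker}}m_\tau.
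\]
Consider the polynomial rings $k[z]$ and
\[
P:=k[x_\tau\mid\tau\in\Sigma],\quad P':=P[x_{\tau,i}\mid\tau\in\Sigma,\ 1\le i<p],\quad P'':=k[y_\gamma\mid\gamma\in\Gamma].
\]
Give the $x_{\tau,i}$ weight $0$ and all other variables weight $1$. The following homomorphisms preserve weights:
\begin{equation}\label{eq:maps}
\begin{aligned}
\varphi_1&\colon P\to P', & x_\tau&\mapsto x_\tau\textstyle\prod_ix_{\tau,i},\\
\varphi_2&\colon P\to P', & x_\tau&\mapsto-x_\tau\bigl(\textstyle\sum_{\tau',i}x_{\tau',i}\bigr)^{p-1},\\
\beta_j&\colon P''\to P, & y_\gamma&\mapsto\textstyle\sum_{\pi_j(\tau)=\gamma}x_\tau\qquad(j=0,1),\\
\zeta&\colon k[z]\to P, & z&\mapsto\textstyle\sum_\tau x_\tau.
\end{aligned}
\end{equation}
The \emph{support} of a linear functional on a polynomial ring is the set of exponents of the monomials on which it is nonzero.

\begin{defn}
An \emph{$N$-solution} is a pair of linear functionals $b\colon P\to k$ and $b'\colon P'\to k$ with finite supports such that $b'\ne0$, $b'(1)=0$, and
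\begin{itemize}
\item[(S1)] $m_{\tau,i}=m_\tau$ for all $m\in\supp b'$ and all $\tau,i$;
\item[(S2)] $h_c(m)=0$ and $p^Nh'(m)=h''(m)$ for all $m\in\supp b$ and all states $c$;
\item[(S3)] $b=b'\varphi_1=b'\varphi_2$ and $b\beta_0=b\beta_1$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:machine}
An $N$-solution exists if and only if $N\in H$. In that case there is one which is supported in a single weight $w$, with $p\nmid w$ and $b(\zeta(z^w))=1$.
\end{prop}

\begin{proof}
A \emph{pattern} is a map $\rho$ from a finite subset of $\N$ to $\Sigma$. We identify it with the exponent $m\in\N^\Sigma$ given by $m_\tau=\sum_{\rho(l)=\tau}p^l$. We treat patterns with values in $\Gamma$ in the same way.

We use Lucas' theorem in the following form. Modulo $p$, a multinomial coefficient vanishes if adding its lower entries in base $p$ produces a carry. Otherwise it is the product of the multinomial coefficients of the digits.

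We first translate the equations. Under (S1) and $b=b'\varphi_1$, the functionals $b$ and $b'$ determine each other, and
\[
b'\varphi_2(x^m)=(-1)^{|m|}\,\frac{((p-1)|m|)!}{\prod_\tau(m_\tau!)^{p-1}}\;b(x^m).
\]
Adding $p-1$ copies of every $m_\tau$ produces no carry exactly when $m$ is a pattern. For a pattern with $L$ positions, the multinomial coefficient is $((p-1)!)^L=(-1)^L=(-1)^{|m|}$ in $k$. Thus $b=b'\varphi_2$ says precisely that $b$ is supported on patterns.

For a pattern, $h_c=0$ says that the positions with left colour $c$ are obtained by adding $1$ to the positions with right colour $c$. So all $h_c$ vanish if and only if the pattern is a disjoint union of rows placed on intervals. The equation $p^Nh'=h''$ says that the positions of the input markers are obtained by adding $N$ to the starting positions of the rows. In particular, the snapshot of the first row has its marker at $N$.

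Finally, the coefficient of $x^\rho$ in $\beta_j(y^{m'})$ is $1$ if $m'=\pi_j\circ\rho$, and $0$ otherwise. Hence $b\beta_0=b\beta_1$ means that
\begin{equation}\label{eq:flow}
\sum_{\pi_0\circ\rho=m'}b(x^\rho)=\sum_{\pi_1\circ\rho=m'}b(x^\rho)\qquad\text{for all }m'\in\N^\Gamma.
\end{equation}

Now let $(b,b')$ be an $N$-solution. Then $\supp b$ is a nonempty finite set of nonempty unions of rows. Because of the flags, each of $\pi_0\circ\rho$ and $\pi_1\circ\rho$ determines the intervals occupied by the rows of $\rho$. In particular, $\pi_0\circ\rho$ determines $\rho$, so the left side of \eqref{eq:flow} has at most one nonzero term.

It follows that for each $\rho\in\supp b$ there is $\rho'\in\supp b$ with $\pi_1\circ\rho'=\pi_0\circ\rho$. The first snapshot of $\rho$ is then the successor of the first snapshot of $\rho'$. Iterating inside the finite set $\supp b$, we find a periodic snapshot with marker at $N$. By Lemma \ref{lem:periodic}, $N\in H$.

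Conversely, let $N\in H$. Take a periodic orbit with marker at $N$ whose size is congruent to $1$ modulo $p$, and let $L$ be the length of its snapshots. Place each of the corresponding rows on $\{0,\ldots,L-1\}$. Let $b$ be $1$ on these monomials and $0$ on all others, and define $b'$ by (S1) and $b=b'\varphi_1$.

Both sides of \eqref{eq:flow} are the indicator function of the orbit, so $(b,b')$ is an $N$-solution. It has weight $w=1+p+\cdots+p^{L-1}$. Each of the chosen monomials has coefficient $1$ in $(\sum x_\tau)^w$. So $b(\zeta(z^w))$ is the size of the orbit, which is $1$ in $k$.
\end{proof}

\section{Undecidability of quasi-$F$-splitting}\label{sec:proof}

\subsection{Construction of the diagram}

We call a homomorphism
\[
\varphi\colon k[y_1,\ldots,y_{r'}]\to k[x_1,\ldots,x_r]
\]
\emph{elementary} if, after renumbering the variables, it has one of the following forms.
\begin{itemize}
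\item[(E1)] $r'=r-1$, $\varphi(y_1)=x_1+x_2$, and $\varphi(y_j)=x_{j+1}$ for $j\ge2$.
\item[(E2)] Each $\varphi(y_j)$ is $\pm x_j$ times a monomial in $x_{r'+1},\ldots,x_r$.
\end{itemize}
In case (E1), put $Z_\varphi:=Y\times(\PP^1)^{r-2}$. In case (E2), let $Z_\varphi$ be the normalized graph closure of the rational map $(\PP^1)^r\dashrightarrow(\PP^1)^{r'}$ given by $\varphi$. This is a projective toric variety. In both cases we have morphisms
\begin{equation}\label{eq:roof}
(\PP^1)^r\longleftarrow Z_\varphi\longrightarrow(\PP^1)^{r'}.
\end{equation}
The first is birational, and the second induces $\varphi$.

Each map in \eqref{eq:maps} is a composite of elementary maps preserving weights. Indeed, $\varphi_1$ is of type (E2). The map $\varphi_2$ is $x_\tau\mapsto-x_\tau y^{p-1}$, with a new variable $y$ of weight $0$, followed by $y\mapsto\sum x_{\tau,i}$. This last map, as well as $\beta_0$, $\beta_1$ and $\zeta$, sends the variables to sums over the blocks of a partition. Such maps are composites of maps of type (E1) and a renaming of variables.

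Fix these factorizations. Let $\mathcal P$ consist of $P$, $P'$, $P''$, $k[z]$ and the intermediate rings. Let $t$ and $\xi$ be new variables. We define a diagram over $\widetilde B:=k[\lambda^{\pm1},\mu^{\pm1}]$ as follows.
\begin{itemize}
\item[(D1)] For each ring in $\mathcal P$, with $r$ variables, take the vertex $(\PP^1)^r\times\PP^1_t$.
\item[(D2)] For each elementary factor $\varphi$, take the vertex $Z_\varphi\times\PP^1_t$, with the two edges \eqref{eq:roof} multiplied by $\PP^1_t$.
\item[(D3)] Take the vertex $\PP^1_\xi$ and a copy of $Y$ with coordinates $(z,t)$. Add the edge $(z,t)$ from $Y$ to the vertex of $k[z]$, and the two edges $Y\to\PP^1_\xi$ given by $t$ and $z+t-1$.
\item[(D4)] Add loops given by the following diagonal automorphisms, which fix $t$:
\begin{align*}
\xi&\mapsto\lambda\xi&&\text{on }\PP^1_\xi,\\
x^m&\mapsto\lambda^{m_{\tau,i}-m_\tau}x^m&&\text{on the vertex of $P'$, for each $\tau,i$},\\
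x^m&\mapsto\lambda^{h_c(m)}x^m&&\text{on the vertex of $P$, for each state $c$},\\
x^m&\mapsto\mu^{h'(m)}\lambda^{-h''(m)}x^m&&\text{on the vertex of $P$}.
\end{align*}
\end{itemize}

Subdivide as in Convention \ref{conv:diagram}, choose very ample line bundles, and let $A$ be the ring of this diagram. Put
\[
\n:=(\lambda-1,\mu-1)+A_+,\qquad A^{(N)}:=A/(\mu-\lambda^{p^N}),\qquad B:=k[\lambda^{\pm1}].
\]
Each line bundle $L_v^i\otimes f^*L_{v'}^j$ is isomorphic to one defined over $k$, so its sections commute with base change. Therefore $A^{(N)}$ is the ring of the diagram over $B$ obtained by setting $\mu=\lambda^{p^N}$.

In this diagram, every loop has the form $x^m\mapsto\lambda^{h(m)}x^m$ for a linear form $h$. Regard $\lambda$ as one more Laurent variable, with exponent $e$. An operator $\psi_a$ is compatible with itself along the loop if and only if $a(e+h(m),m)=a(e,m)$ for all $e,m$. Since $a$ has finite support, this is equivalent to
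\begin{equation}\label{eq:loop}
a(e,m)=0\quad\text{whenever }h(m)\ne0.
\end{equation}

\subsection{From splittings to computations}

\begin{prop}\label{prop:sound}
If $A^{(N)}_\n$ is quasi-$F$-split, then $N\in H$.
\end{prop}

\begin{proof}
Take compatible operators as in Proposition \ref{prop:diagram}(2), and denote them all by $\psi$. After multiplying them by a unit of $B$, we may assume that the constant coefficient of $\psi(1)\in B$ is $1$.

For $P_0\in\mathcal P$ and $\alpha\in W_n(P_0[t])$, let $\ell(\alpha)\in k$ be the coefficient of the monomial $1$ in $\psi(\alpha)\in B\otimes P_0[t]$. Elementary maps send variables to polynomials without constant term. By (D2), the functionals $\ell$ are therefore preserved by all maps in \eqref{eq:maps}.

We claim that on $k[z,t]$ we have $\ell(E_{(w,i)})\ne0$ for some $w>0$ and $i\geq 0$. By \eqref{eq:loop}, the operator on $B[\xi]$ kills $E_i\in W_n(k[\xi])$ whenever $q\nmid i$, and $\psi(E_i)$ has no constant term for $i>0$. The two edges to $\PP^1_\xi$ in (D3) now give
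\[
\ell(E_{(0,i)})=0\quad(i>0),\qquad\psi([z+t-1])=0,
\]
where we used $[\xi]=E_{q/p}$. If the claim failed, $\ell$ would vanish on every $E_m$ with $m\neq0$. Then $\ell(\alpha)$ would be the value at the origin of the zeroth coordinate of $\alpha$. This would give $\ell([z+t-1])=-1$, a contradiction.

Grade all the rings $P_0[t]$ by weight and by degree in $t$. Applying $\varphi_1\zeta$, we see that $\ell$ is nonzero on the part of $W_n(P'[t])$ of bidegree $(w,i)$. This part is generated by the elements
\[
V^s[t^{i_s}g],\qquad\text{where }(w,i)=p^{n-1-s}(w_s,i_s)\text{ and $g\in P'$ has weight $w_s$}.
\]
Choose the largest $s$ for which $\ell$ is nonzero on one of them. Define
\[
b'(g):=\ell(V^s[t^{i_s}g])\qquad\text{for $g\in P'$ of weight $w_s$}.
\]
The Witt addition polynomials are homogeneous. Hence
\[
V^s[t^{i_s}(g_1+g_2)]-V^s[t^{i_s}g_1]-V^s[t^{i_s}g_2]
\]
is a sum of generators as above with larger $s$, so $b'$ is additive. Extend $b'$ linearly, by zero on the other weights, and define $b$ on $P$ by the same formula.

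We have $b'\ne0$, and $b'(1)=0$ because $w_s>0$. Condition (S3) holds because $\ell$ is preserved by the maps \eqref{eq:maps}. The element $V^s[t^{i_s}x^m]$ is an integer multiple of $E_{p^{n-1-s}(m,i_s)}$. So the supports of $b$ and $b'$ are finite, and \eqref{eq:loop} gives (S1) and (S2). Thus $(b,b')$ is an $N$-solution, and $N\in H$ by Proposition \ref{prop:machine}.
\end{proof}

\subsection{From computations to splittings}

Fix a positive integer $w$ prime to $p$. Let $b$ be a linear functional on a ring $P_0\in\mathcal P$, with finite support contained in weight $w$. For large $n$, let $\Psi_b$ be the operator on $P_0[t]$ whose coefficient function is given by
\[
a_b(0,0)=1,\qquad a_b\bigl(m,\ jp^{n-1}-w\bigr)=(-1)^{w-1}\,\frac wj\;b(x^m)\quad(1\le j\le p-1),
\]
and is zero elsewhere. For large $n$, all coordinates of the points of $\supp a_b$ lie in $[0,q)$. Then $\Psi_b(E_{(m,i)})=a_b(m,i)$ whenever all coordinates of $(m,i)$ lie in $[0,q)$. In particular, $\Psi_b$ is a splitting.

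\begin{lem}\label{lem:push}
Let $\varphi$ be an elementary map to $P_0$ which preserves weights. For large $n$, the splittings $\Psi_{b\varphi}$ and $\Psi_b$ are compatible along $\varphi$, and $\Psi_b$ is a splitting on $Z_\varphi\times\PP^1_t$.
\end{lem}

\begin{proof}
For compatibility, we must show that
\[
\Psi_b(\varphi(E_{(m,i)}))=a_{b\varphi}(m,i)\qquad\text{for }(m,i)\in[0,q)^{r'+1}.
\]
This is clear for $m=0$, so let $m\ne0$. Write $\varphi(E_{(m,i)})=\sum\kappa_{m'}E_{(m',i)}$, where $x^{m'}$ runs over the monomials of $\varphi(y^m)$ computed over $\Z$. Every $m'$ is nonzero and has the same weight as $m$.

Suppose first that every $m'$ lies in $[0,q)^r$, as is always the case for (E1). If the weight of $m$ is not $w$, both sides vanish. If it is $w$, then neither $m$ nor any $m'$ is divisible by $p$. Hence $s(m,i)=s(m',i)=n-1$, and $\kappa_{m'}$ is the coefficient of $x^{m'}$ in $\varphi(y^m)$ modulo $p$. The equality follows.

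Otherwise we are in case (E2). There is a single $m'$, and its first $r'$ coordinates are $m$. Consider the finitely many vectors formed by the first $r'$ coordinates of the points of $\supp b\cup\{0\}$. For large $n$, each of them falls under the previous case. So $m$ is not one of them, nor is it congruent to one modulo $q$. Both sides therefore vanish.

In case (E1), the last assertion is Lemma \ref{lem:regular}(2). In case (E2), the rays of $Z_\varphi\times\PP^1_t$ are $(0,\pm1)$ and finitely many rays $(\nu,0)$. The pairing of $(\nu,0)$ with $\supp a_b$ is bounded independently of $n$, so Lemma \ref{lem:regular}(1) applies.
\end{proof}

\begin{lem}\label{lem:shift}
Let $b$ be the functional on $k[z]$ which takes the coefficient of $z^w$. For large $n$, the standard splitting on $k[\xi]$ is compatible with $\Psi_b$ along both $\xi\mapsto t$ and $\xi\mapsto z+t-1$.
\end{lem}

\begin{proof}
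The first assertion holds because $a_b(0,i)=0$ for $i\neq0$.

Put $y:=z+t$. For $0<i<q$, the basis element $p^{s(i)}(z+t)^i$ of $W_n(k[y])$ is a combination of the $E_{(l,i-l)}$. So $\Psi_b$ kills it unless $i=jp^{n-1}$ with $1\leq j\leq p-1$. In that case the element is $[y^j]$, and the coefficient of $E_{(w,i-w)}=p^{n-1}z^wt^{i-w}$ in it is
\[
\frac1{p^{n-1}}\binom{jp^{n-1}}{w}=\frac jw\binom{jp^{n-1}-1}{w-1}\equiv(-1)^{w-1}\frac jw\pmod p.
\]
The congruence follows from Lucas' theorem, since $w\le p^{n-1}$. Hence $\Psi_b([y^j])=1$ for $0\le j\leq p-1$.

It follows that, on $W_n(k[y])$, the operator $\Psi_b$ depends only on the zeroth coordinate, and that $\Psi_b([g(y)])=g(1)$ when $\deg g<p$. In particular, it kills $[(y-1)^j]$ for $0<j<p$. This is the standard splitting in the coordinate $y-1$.
\end{proof}

\begin{prop}\label{prop:complete}
If $N\in H$, then $A^{(N)}$ is quasi-$F$-split.
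\end{prop}

\begin{proof}
Take an $N$-solution $(b,b')$ of weight $w$ as in Proposition \ref{prop:machine}. For each $P_0\in\mathcal P$, pull $b'$ back along a chain of our elementary maps from $P_0$ to $P'$. By (S3), the resulting functional $b_0$ does not depend on the chain. On $k[z]$ it is the functional of Lemma \ref{lem:shift}.

Choose $n$ large enough for all these finitely many functionals. Put $\Psi_{b_0}$ on the vertex of $P_0$ and the standard splitting on $\PP^1_\xi$. By Lemmas \ref{lem:regular}, \ref{lem:push} and \ref{lem:shift}, we obtain splittings on all vertices, compatible along the edges in (D2) and (D3).

Extend these splittings over $B=k[\lambda^{\pm1}]$ by Lemma \ref{lem:graded}(2). The extensions are compatible with the standard splitting of $B$. Their coefficient functions are the old ones, placed at $\lambda$-exponent zero. By (S1), (S2) and \eqref{eq:loop}, they are also compatible along the loops (D4). Proposition \ref{prop:diagram}(1) now shows that $A^{(N)}$ is $n$-quasi-$F$-split.
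\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The $k$-algebra $A$ is finitely generated, and $A/\n=k$. Choose generators in $\n$, the first two being $\mu-1$ and $\lambda-1$. This gives a presentation $A=S/I$ with $I\subseteq\m$, in which $x_1-x_2^{p^N}$ maps to $\mu-\lambda^{p^N}$. The theorem follows from Propositions \ref{prop:sound} and \ref{prop:complete}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Apply Theorem \ref{thm:C} to a recursively enumerable set $H$ which is not decidable. Fix generators of $I$, and apply Lemma \ref{lem:pinch} to these generators together with $x_1-x_2^{p^N}$. The resulting domains are generated by a number of elements independent of $N$. By elimination, we can compute from $N$ a prime ideal defining the $N$-th domain in a fixed polynomial ring. Its quotient is quasi-$F$-split at the origin if and only if $N\in H$. This proves (1).

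For a given $n$, the ideal $I_{n,1}$ of Theorem \ref{thm:A} is obtained from finitely many kernels and images of maps between finite modules over the polynomial ring. These are computable and commute with localization. So it is decidable whether the height is at most $n$. A computable bound as in (2) would therefore contradict (1).
\end{proof}

\end{document}
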